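\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\noin}{\noindent}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\eop}{\quad$\bigcirc$\bigskip}

\begin{document}

\title{On orbits of reflection vectors in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noin Skorik and Zaidenberg proved that the orbit of a reflection vector under the identity component of the isometry group of a real Banach space spans a bicontractively complemented Hilbert subspace. They also showed that a space with an isometric reflection is a Hilbert space iff this component is topologically irreducible, and iff the whole group is almost transitive. We give a short elementary proof of both theorems. Its geometric ingredient is the density of the orbits of an irrational rotation of the circle. The proof also identifies the orbit with a connected component of the set of all reflection vectors.
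\end{abstract}

\section*{INTRODUCTION}

Throughout, $E$ is a real Banach space, not necessarily separable, and $S(F)$ is the unit sphere of a subspace $F\subset E$. The group $\Iso E$ of surjective linear isometries carries the strong operator topology, and $G_0$ is its identity component. For $x\in E$ and $f\in E^*$ with $f(x)=1$, the involution
$$s_{x,f}:\ z\mapsto z-2f(z)x$$
is called {\it a reflection along} $x$. A unit vector along which there is an isometric reflection is {\it a reflection vector}. We write $R$ for the set of reflection vectors, with the norm topology. The following result is Theorem 1 of Skorik and Zaidenberg [10].

\bigskip

\noin {\bf Theorem 1.} {\sl For $e\in R$ put $H=\overline{\Span}\,(G_0e)$. Then:

\smallskip

\noin a) $H$ is a Hilbert space, and it is the range of a projection $p$ on $E$ with $\|p\|=1$ and, unless $H=E$, with $\|1_E-p\|=1$.

\smallskip

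\noin b) This projection can be chosen so that

i) $1_E-2p\in\Iso E$;

ii) $(1_E-p)+\bar up\in\Iso E$ for every $\bar u\in{\rm O}(H)=\Iso H$;

iii) if $g\in\Iso E$ and $\bar u=g|H\in{\rm O}(H)$, then $\bar v=g|\Ker p$ belongs to $\Iso\Ker p$, and $g=\bar v(1_E-p)+\bar up$.

\smallskip

\noin c) $G_0e=S(H)$ if $\dim H\ge2$, and $G_0e=\{e\}$ if $\dim H=1$.}

\bigskip

In [10] the case $\dim H=1$ is not singled out in (c). It has to be, since the sphere $\{e,-e\}$ of a line is disconnected.

The background is the Banach--Mazur rotation problem [1, p.~242], which asks whether transitivity of $\Iso E$ on $S(E)$ forces a separable space $E$ to be a Hilbert space; see the survey [4]. For spaces with an isometric reflection, the answer obtained in [10] is as follows.

\bigskip

\noin {\bf Theorem 2.} {\sl Suppose that $E$ has a reflection vector $e$. Then each of the conditions below is necessary and sufficient for $E$ to be a Hilbert space:

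\noin a) some orbit of $\Iso E$ is dense in $S(E)$;

\noin b) $E=\overline{\Span}\,(G_0e)$;

\noin c) $0$ and $E$ are the only closed $G_0$-invariant subspaces of $E$.}

\bigskip

The proof of Theorem 1 in [10] exhausts $H$ by finite dimensional subspaces. To see that these are euclidean, it studies orbits of compact Lie groups as submanifolds and builds connected Coxeter graphs from chains in $G_0$. The projection $p$ comes from a convergence theorem for nets of projections, and (iii) needs a separate convexity argument. The proof of Theorem 2.a there uses the classification of finite Coxeter groups.

Later, Becerra Guerrero and Rodr\'{\i}guez Palacios [2] showed that $E$ is a Hilbert space as soon as $R$ is somewhere dense in $S(E)$. Randrianantoanina [8] gave a short proof of a generalization of Theorem 2.a for $\dim E\ge3$, based on Kakutani's characterization of Hilbert spaces by contractive projections. Her argument needs a dense orbit and does not give Theorem 1. We know of no earlier simplification of the proof of Theorem 1.

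Here we find $H$ in one step. Call a subspace {\it round} if its unit sphere lies in $R$. Two reflection vectors whose angle is an irrational multiple of $\pi$ span a round plane. From this we deduce that a round subspace of dimension at least $2$ stays round when a reflection vector not orthogonal to it is adjoined. Hence the sphere of a maximal such subspace is at distance at least $1$ from the rest of $R$, and so it is a connected component of $R$. The projection $p$ is then supplied by the Riesz representation theorem. None of the tools listed in the two preceding paragraphs is needed.

Several ideas are borrowed, although the corresponding statements are proved again below. From [10] we take the use of invariant scalar products, formula (3) for the angle, the choice of an irrational angle by connectedness, and the pointwise replacement of an orthogonal operator by a reflection in (ii). The compactness argument of Lemma 1.2 is that of [6, Proposition 3.1], reproduced in [8], and we reduce Theorem 2.a to it as in [8]. Starting from a plane and adjoining one direction at a time is a known way of generating ${\rm O}(n)$ by reflections; see Eaton and Perlman [5] and Bianchi, Gardner and Gronchi [3]. The use of maximal Hilbert subspaces goes back to the Hilbert components of Kalton and Wood [7] and of Rosenthal [9]. What we add is the reduction of the enlargement step to the plane case (1.5), the resulting description of the components of $R$ (2.1), and the direct construction of $p$ (2.2).

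\bigskip

Section 1 contains the geometric part of the argument, which takes place in dimensions two and three. Theorems 1 and 2 are derived in section 2.

\section{Isometric reflections in dimensions two and three}

\noin {\bf 1.1.} {\it Notation.} By {\it a root} we mean a non-zero multiple of a reflection vector, i.e.\ a vector $x$ such that $s_{x,f}\in\Iso E$ for some $f\in E^*$ with $f(x)=1$.

On each finite dimensional subspace $V\subset E$ fix a scalar product $(\cdot,\cdot)_V$ invariant under the compact group $\Iso V$; one is obtained by averaging. If $x\in V$ and $s=s_{x,f}\in\Iso E$, then $s(V)=V$, because $s$ moves every vector by a multiple of $x$. So for $z\in V$
$$(z,x)_V=(sz,sx)_V=-(z,x)_V+2f(z)(x,x)_V .$$
Taking $V=\Span(x,z)$, we see that $f$ is determined by $x$. We write $f=x^*$ and $s=s_x$. Thus
\begin{equation}
x^*(z)=\frac{(z,x)_V}{(x,x)_V}\qquad(z\in V),
\end{equation}
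which says that $s_x$ acts on any $V$ containing $x$ as the orthogonal reflection along $x$.

If $g\in\Iso E$, then $gs_xg^{-1}$ is an isometric reflection along $gx$, so $gx$ is a root. This and the identity $2x^*(z)x=z-s_xz$ give
\begin{equation}
(gx)^*=x^*\circ g^{-1},\qquad \|x^*\|\le 1/\|x\| .
\end{equation}
Finally, for two roots $x,y$ put $c(x,y)=x^*(y)\,y^*(x)$. By (1), for any $V$ containing $x$ and $y$,
\begin{equation}
c(x,y)=\frac{(x,y)_V^2}{(x,x)_V\,(y,y)_V}=\cos^2\theta,
\end{equation}
where $\theta$ is the angle between $x$ and $y$ in $V$. In particular, $c(x,y)=1$ iff $x$ and $y$ are proportional.

\bigskip

\noin {\bf 1.2. Lemma.} {\sl If a sequence of roots $x_n$ converges to $x\ne0$, then $x$ is a root and $x_n^*\to x^*$ in the weak$^*$ topology.}

\bigskip

\noin {\sl Proof.} By (2) and the Banach--Alaoglu theorem, the $x_n^*$ lie in a weak$^*$ compact ball. Let $f$ be any cluster point of this sequence. For each $z\in E$ the number $f(z)$ is the limit of a subsequence of $x_n^*(z)$. Passing to the limit in
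$$x_n^*(x)=1+x_n^*(x-x_n),\qquad \|z-2x_n^*(z)x_n\|=\|z\|,$$
we get $f(x)=1$ and $s_{x,f}\in\Iso E$. So $x$ is a root and $f=x^*$. Having only one cluster point, the sequence converges to it.\eop

\noin {\bf 1.3. Definition.} A linear subspace of $E$, closed or not, is {\it round} if all its non-zero vectors are roots. By Lemma 1.2, the closure of a round subspace is round.

\bigskip

Let $Q$ denote the countable set $\{\cos^2\pi r\mid r\in\mathbf{Q}\}$.

\bigskip

\noin {\bf 1.4. Lemma.} {\sl If $x,y$ are roots and $c(x,y)\notin Q$, then $V=\Span(x,y)$ is a round plane.}

\bigskip

\noin {\sl Proof.} By (3), the angle $\theta$ between $x$ and $y$ is an irrational multiple of $\pi$. Hence $V$ is a plane, and $s_xs_y$ acts on it as a rotation through $2\theta$. The positive multiples of the vectors $(s_xs_y)^nx$, $n\ge0$, are therefore dense in $V$. They are all roots, and Lemma 1.2 applies.\eop

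The next proposition is the key step.

\bigskip

\noin {\bf 1.5. Proposition.} {\sl Let $F$ be a round subspace with $\dim F\ge2$, and let $v$ be a root with $v^*|F\ne0$. Then $F+\R v$ is round.}

\bigskip

\noin {\sl Proof.} Let $z=h+\lambda v\ne0$, where $h\in F$. Choose a plane $P\subset F$ with $h\in P$ and $v^*|P\ne0$, and use the scalar product of $V=P+\R v$. Take an orthonormal basis $a,b$ of $P$ with $b\perp v$. By (1), $a$ is not orthogonal to $v$. For the roots $x_t=a\cos t+b\sin t$, formula (3) gives
$$c(x_t,v)=c(a,v)\cos^2t,\qquad c(a,v)>0 .$$
Thus $c(x_t,v)\in Q$ for only countably many $t$. Write $h=\rho x_\tau$ and choose $t_n\to\tau$ outside this countable set. By Lemma 1.4, each vector $\rho x_{t_n}+\lambda v$ is a root or zero. These vectors tend to $z\ne0$, so $z$ is a root by Lemma 1.2.\eop

\section{Proofs of Theorems 1 and 2}

\noin {\bf 2.1. Proposition.} {\sl Let $C$ be a connected component of $R$ with more than one point. Then $C=S(F)$ for a closed round subspace $F$ with $\dim F\ge2$.}

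\bigskip

\noin {\sl Proof.} Fix $e\in C$. The function $x\mapsto c(e,x)=e^*(x)\,x^*(e)$ is continuous on $R$ by Lemma 1.2, and it equals $1$ exactly at $\pm e$. Being connected and not a single point, $C$ is not contained in $\{e,-e\}$. So the function is non-constant on $C$, and hence takes a value outside the countable set $Q$. By Lemma 1.4, $e$ lies in a round plane.

The union of a chain of round subspaces is round. By Zorn's lemma, this plane lies in a maximal round subspace $F$, which is closed by 1.3. If $v\in R\setminus F$, then $v^*|F=0$ by maximality and Proposition 1.5. Therefore
$$\|v-h\|\ge v^*(v-h)=1\qquad\text{for all }h\in F .$$
It follows that $S(F)=R\cap F$ is both open and closed in $R$. It contains $e$, and it is connected because $\dim F\ge2$. So $S(F)=C$.\eop

\noin {\bf 2.2. Proposition.} {\sl Every closed round subspace $H\ne0$ has properties (a) and (b) of Theorem 1.}

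\bigskip

\noin {\sl Proof.} For $z\in E$ and $x\in H$ put
$$\langle z,x\rangle=\|x\|^2\,x^*(z)\quad(x\ne0),\qquad\langle z,0\rangle=0 .$$
This is linear in $z$, we have $\langle x,x\rangle=\|x\|^2$, and $|\langle z,x\rangle|\le\|z\|\,\|x\|$ by (2).

Given $x,y\in H$ and $z\in E$, let $V=\Span(x,y,z)$. Two distinct vectors $h,h'\in V\cap H$ of the same euclidean length are interchanged by the isometry $s_{h-h'}$, so $\|h\|=\|h'\|$. After multiplying $(\cdot,\cdot)_V$ by a positive constant, we thus have $(h,h)_V=\|h\|^2$ on $V\cap H$. Then (1) reads
$$\langle w,h\rangle=(w,h)_V\qquad(w\in V,\ h\in V\cap H).$$
Hence $\langle z,\cdot\rangle$ is linear on $\Span(x,y)$, and $\langle x,y\rangle=\langle y,x\rangle$. As $x,y,z$ are arbitrary, $H$ is a Hilbert space with scalar product $\langle\cdot,\cdot\rangle$, and $\langle z,\cdot\rangle$ is a bounded linear functional on $H$ for every $z\in E$.

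By the Riesz theorem there is a unique $pz\in H$ with $\langle pz,x\rangle=\langle z,x\rangle$ for all $x\in H$. The map $p$ is a bounded linear projection of $E$ onto $H$, and
\begin{equation}
\Ker p=\bigcap_{x\in H\setminus\{0\}}\Ker x^* .
\end{equation}
Thus, for $x\in H\setminus\{0\}$, the isometry $s_x$ is the identity on $\Ker p$. By the definition of $\langle\cdot,\cdot\rangle$, it acts on $H$ as the orthogonal reflection along $x$.

Let $\bar u\in{\rm O}(H)$, and consider the invertible operator $u=(1_E-p)+\bar up$. Take $z=h+k$ with $h\in H$ and $k\in\Ker p$, and put $x=h-\bar uh$. If $x=0$, then $uz=z$. Otherwise $s_xh=\bar uh$, since $\|h\|=\|\bar uh\|$, and so $uz=s_xz$. In both cases $\|uz\|=\|z\|$, which proves (ii).

The choice $\bar u=-1_H$ gives (i). The projections $p$ and $1_E-p$ equal $\frac12\bigl(1_E\mp(1_E-2p)\bigr)$, so each of them has norm $1$ or is zero. This completes (a).

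Finally, let $g\in\Iso E$ and $g(H)=H$. By (2), composition with $g^{-1}$ permutes the functionals $x^*$ occurring in (4). Hence $g(\Ker p)=\Ker p$, and (iii) follows.\eop

\noin {\bf 2.3.} {\sl Proof of Theorem 1.} Let $C$ be the component of $e$ in $R$. The orbit $G_0e\subset R$ is a continuous image of $G_0$, so $G_0e\subset C$. If $C=\{e\}$, then $G_0e=\{e\}$, the line $H=\R e$ is round, and Proposition 2.2 finishes the proof.

Otherwise $C=S(F)$ with $F$ as in Proposition 2.1. Apply Proposition 2.2 to $F$, and let $p$ be the resulting projection. Given $x\in S(F)$, take a plane in the Hilbert space $F$ containing $e$ and $x$. Let $\bar u_t\in{\rm O}(F)$ rotate this plane through the angle $t$ and fix its orthogonal complement. By (ii),
$$u_t=(1_E-p)+\bar u_tp$$
is a continuous path in $\Iso E$ with $u_0=1_E$, so it lies in $G_0$. Since $u_te=x$ for some $t$, we conclude that $G_0e=S(F)$. Hence $H=F$, and (a), (b), (c) all hold.\eop

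\noin {\bf 2.4.} {\sl Proof of Theorem 2.} Suppose that the orbit of $x\in S(E)$ under $\Iso E$ is dense. Then $g_nx\to e$ for some isometries $g_n$, and so $g_n^{-1}e\to x$. The set $R$ is invariant under $\Iso E$, and it is closed by Lemma 1.2. Hence it contains $x$, and with it the whole of $S(E)$. So $E$ is round, and by Proposition 2.2 it is a Hilbert space.

Condition (c) implies (b), because $\overline{\Span}\,(G_0e)$ is a non-zero closed $G_0$-invariant subspace. By Theorem 1, (b) implies that $E$ is a Hilbert space.

Conversely, in a Hilbert space of dimension at least $2$ the plane rotations belong to $G_0$. So $G_0$ is transitive on the sphere, and (a), (b), (c) follow. In dimension $1$ all three conditions are evident.\eop

\noin {\bf 2.5.} {\sl Remarks.} a) By 2.3, the orbits of $G_0$ in $R$ are exactly the connected components of $R$. The paths $u_t$ are norm continuous, so the identity component of $\Iso E$ in the norm topology has the same orbits in $R$. Both theorems therefore hold for that topology too.

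\smallskip

\noin b) The result of [2] quoted in the introduction also follows. If $R$ is somewhere dense in $S(E)$, then, being closed, it has an interior point $e$ relative to $S(E)$. For any $z\in E$ the arc $(e+tz)/\|e+tz\|$, with $|t|$ small, lies in the component of $e$ in $R$, and hence in $H$. Thus $z\in H$, and $E=H$ is a Hilbert space.

\bigskip

\begin{center} {\LARGE References} \end{center}

\noin [1] S. Banach, {\em Th\'eorie des op\'erations lin\'eaires}, Monografie Matematyczne 1, Warsaw, 1932.

\noin [2] J. Becerra Guerrero, A. Rodr\'{\i}guez Palacios, {\em Isometric reflections on Banach spaces after a paper of A. Skorik and M. Zaidenberg}, Rocky Mountain J. Math., 30 (2000), 63--83.

\noin [3] G. Bianchi, R.J. Gardner, P. Gronchi, {\em Full rotational symmetry from reflections or rotational symmetries in finitely many subspaces}, arXiv:2202.04004.

\noin [4] F. Cabello S\'anchez, V. Ferenczi, B. Randrianantoanina, {\em On Mazur rotations problem and its multidimensional versions}, arXiv:2012.08344.

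\noin [5] M.L. Eaton, M.D. Perlman, {\em Generating ${\rm O}(n)$ with reflections}, Pacific J. Math., 73 (1977), 73--80.

\noin [6] N.J. Kalton, B. Randrianantoanina, {\em Surjective isometries on rearrangement-invariant spaces}, Quart. J. Math. Oxford, (2) 45 (1994), 301--327.

\noin [7] N.J. Kalton, G.V. Wood, {\em Orthonormal systems in Banach spaces and their applications}, Math. Proc. Cambridge Philos. Soc., 79 (1976), 493--510.

\noin [8] B. Randrianantoanina, {\em A note on the Banach--Mazur problem}, Glasgow Math. J., 44 (2002), 159--165; arXiv:math/0110202.

\noin [9] H.P. Rosenthal, {\em Functional Hilbertian sums}, Pacific J. Math., 124 (1986), 417--467.

\noin [10] A. Skorik, M. Zaidenberg, {\em On isometric reflections in Banach spaces}, Mat. Fiz. Anal. Geom., 4 (1997), 212--247; arXiv:math/9512204.

\end{document}
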